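# A thermal deficiency theorem for non-isothermal chemical reaction networks and the universality of first-order reactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine what remains of deficiency theory when the temperature of a reaction system is a dynamic variable. For open, reversible, mass-conserving networks with thermodynamically consistent kinetics, the structural question is decided by one integer, the thermal deficiency. If it is zero, the equilibrium is unique and stable for all parameters. If it is positive, the network admits both bistability and stable oscillations under the Arrhenius law. For networks of classical deficiency zero, we then prove uniqueness and stability below an explicit dissipation threshold that does not depend on the size of the network. Finally, we show that without such a bound first-order chemistry is dynamically universal. Every vector field on a compact manifold is reproduced, up to an arbitrarily small error and a constant time scaling, on an attracting invariant manifold of a stirred tank with only reversible first-order reactions. A single reaction with a heat effect suffices, and this heat effect and the activation energies may be prescribed in advance, however small.

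## 1. Introduction

Chemical reaction network theory asks which dynamical properties of a chemical reaction network (CRN) can be read from its graph. Its founding result is the deficiency zero theorem of Horn, Jackson and Feinberg [7, 15]: a weakly reversible mass-action network of deficiency zero has, for all rate constants, exactly one equilibrium in each positive compatibility class, and this equilibrium is locally asymptotically stable. The preprints [5, 18, 19] show that it is also globally attracting. All these results hold the temperature fixed.

The picture changes when reactions heat or cool the mixture. The network
$$\emptyset\rightleftharpoons A\rightleftharpoons B\rightleftharpoons\emptyset$$
has deficiency zero and linear isothermal dynamics. Yet a stirred tank with one exothermic first-order reaction can have several equilibria or a limit cycle [1, 25]. Multiplicity patterns are known for particular systems with several reactions [2], and chaos has been observed numerically for two consecutive reactions [16]. To our knowledge, there has been no criterion that decides from the graph which networks admit thermal instabilities, and no description of how complicated they can be.

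Fang, van der Schaft and Gao [6], following [28], gave a network formulation that includes reactions, mass fluxes and heat exchange. They proved uniqueness and local asymptotic stability of the equilibrium for detailed balanced systems. They then asked how topology governs uniqueness and multiplicity, whether a modified deficiency theory applies, and what causes oscillations.

We answer these questions with three results.

1. **A structural dichotomy** (Theorem 3.3). A reversible mass-conserving network is free of multiple equilibria for all parameters if and only if it is free of oscillations for all parameters. Both hold exactly when its thermal deficiency is zero.
2. **A non-isothermal deficiency zero theorem** (Theorem 3.4). Classical deficiency zero still gives uniqueness and stability when an explicit product of energy spread and dissipation is smaller than the cooling capacity.
3. **Universality** (Theorem 4.5). Reversible first-order networks, which all have deficiency zero, can reproduce arbitrary dynamics through the temperature alone. No bound on heats of reaction and activation energies prevents this.

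Several ingredients come from earlier work. The integer in the first result is the number of emergent cycles of Polettini and Esposito [22]. Its vanishing is known to force detailed balance in isothermal networks [22, 23]. What is new is that every emergent cycle permits bistability and oscillation, which is false at fixed temperature. The proof uses Kron reduction, as in [26]. The second result uses the second variation of the entropy, in the tradition of Glansdorff and Prigogine [10].

The realization of vector fields on invariant manifolds was developed for parabolic equations by Poláčik [21]. Isothermal mass-action systems are known to approximate arbitrary dynamics (see [20] and its references), but those constructions draw their nonlinearity from reactions of higher order. Here the mass balances are linear, and all feedback passes through one scalar. We combine the embedding idea of Takens [24], Gramian stabilization [4], Carleman linearization [3] and the Bernoulli factory of Keane and O'Brien [17]. We also use the fact that acyclic first-order schemes are limits of thermodynamically consistent ones [11].

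Section 2 sets up the model. Section 3 contains the two deficiency theorems, Section 4 the universality theorem, and Section 5 the conclusion. Appendix A lists notation, Appendix B states the published results that we use, and Appendix C gives the detailed proofs.

## 2. Open non-isothermal CRNs

We use the model of [6], with unit volume and with units in which the gas constant is $1$.

### 2.1. Dynamic model

An *open network* consists of species $X_1,\dots,X_n$, distinct reversible chemical reactions $y_j\rightleftharpoons y_j'$ ($j=1,\dots,r$) between complexes in $\mathbb N^n$, and exchange reactions $\emptyset\rightleftharpoons X_i$ for $i$ in a set $I$. Let $\Gamma$ be the matrix with columns $y_j'-y_j$.

Let $N$ be the vector of amounts and $T$ the temperature. Species $i$ has partition function $Z_i(T)$, molar energy $u_i=T^2(\ln Z_i)'$ and heat capacity $c_i=u_i'$. The chemical reactions have the rates
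$$v_j^+=\kappa_j(T)\Big(\frac N{Z(T)}\Big)^{y_j},\qquad v_j^-=\kappa_j(T)\Big(\frac N{Z(T)}\Big)^{y_j'},\qquad J_j=v_j^+-v_j^-.\tag{2.1}$$
This is Eyring's law, with $\kappa_j=\tilde k_jTe^{-g_j^{\rm AS}(T)/T}$ in the notation of [6]. Thermodynamic consistency means that both directions share $\kappa_j$.

An exchanged species enters at rate $f_i$ with the environmental temperature $T_e$, and leaves at rate $q_iN_i$. With $J_i^{\rm ex}=f_i-q_iN_i$ and the internal energy $U=N^\top u(T)$, the dynamics is
$$\dot N=\Gamma J+\sum_{i\in I}J_i^{\rm ex}e_i,\qquad \dot U=\sum_{i\in I}\big(f_iu_i(T_e)-q_iN_iu_i(T)\big)+h(T_e-T).\tag{2.2}$$

### 2.2. Thermodynamic constraints

Two conditions are assumed throughout.

**Condition 1.** The chemical reactions conserve mass: $\mathfrak m^\top\Gamma=0$ for some $\mathfrak m\in\mathbb R^n_{>0}$.

**Condition 2.** The constants $T_e,h,f_i,q_i$ are positive, and each $\kappa_j$ is smooth and positive. As in [6], each $Z_i$ is the partition function of a Hamiltonian $\mathcal H_i(x)\ge{\rm const}\cdot\|x\|$, with a positive constant, and $Z_i(T)\to\infty$ as $T\to\infty$.

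Parameters satisfying Condition 2 are called *admissible*. They give $c_i(T)>0$, so $(T,N)$ can be used as the state. All our instabilities occur in the following subclass.

**Definition 2.1.** *Arrhenius parameters* are admissible parameters of the form
$$Z_i(T)=a_iT^{c_i}e^{-u_i^0/T},\qquad \kappa_j(T)=b_jT^{c^\top y_j}e^{-u_j^\ddagger/T},$$
where all constants are positive, $c^\top\Gamma=0$, and $u_j^\ddagger>\max(y_j^\top u^0,\,y_j'^\top u^0)$.

Such a $Z_i$ comes from the Hamiltonian $u_i^0+{\rm const}\cdot\|x\|^{l/c_i}$ on $\mathbb R^l$, with $l\ge c_i$. Every rate coefficient then has the form ${\rm const}\cdot e^{-E/T}$. The activation energy $E$ is $u_j^\ddagger-y_j^\top u^0$ in the forward direction and $u_j^\ddagger-y_j'^\top u^0$ in the backward direction. Since $u_i=u_i^0+c_iT$, the energy balance becomes
$$(c^\top N)\,\dot T=-(u^0)^\top\Gamma J+\Big(h+\sum_{i\in I}c_if_i\Big)(T_e-T).\tag{2.3}$$

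### 2.3. Compatibility classes and the thermal deficiency

Put $\mathcal S=\operatorname{Im}\Gamma+\mathbb R^I$. A positive solution remains in its *class*
$$\{(T,N):\ T>0,\ N\in(N(0)+\mathcal S)\cap\mathbb R^n_{>0}\}.$$
Equilibria and periodic orbits of (2.2) are understood to be positive, and stability is relative to the class. The *classical deficiency* is the number of complexes minus the number of linkage classes minus $\dim\mathcal S$, with the exchange reactions included in the graph.

**Definition 2.2.** The *thermal deficiency* of an open network is
$$\theta=\dim(\operatorname{Im}\Gamma\cap\mathbb R^I)=\operatorname{rank}\Gamma+|I|-\dim\mathcal S.$$

Thus $\theta$ counts the independent overall reactions that involve only exchanged species.

**Example 1.** For ${\rm N_2+3H_2\rightleftharpoons2NH_3}$, we have $\theta=1$ if all three species are exchanged, and $\theta=0$ otherwise. A network with $I=\emptyset$ has $\theta=0$, whatever its classical deficiency. The network in Section 1 has classical deficiency zero and $\theta=1$.

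**Definition 2.3.** A *first-order reactor* is an open network with Arrhenius parameters in which every chemical reaction has the form $X_i\rightleftharpoons X_{i'}$ and every species is exchanged, with $q_i=q$, $c_i=c$ and $\sum_if_i=q$.

This is the usual stirred tank with unit feed concentration. Its classical deficiency is $(n+1)-1-n=0$. Its mass balance is
$$\dot N=A(T)N-qN+f,\tag{2.4}$$
where $A(T)$ has nonnegative off-diagonal entries and zero column sums. At a prescribed temperature, any two solutions of (2.4) therefore approach each other at least as fast as $e^{-qt}$.

## 3. Deficiency theory for non-isothermal CRNs

We first classify the networks that are stable for all parameters. We then give a stability condition for networks of classical deficiency zero and arbitrary $\theta$.

### 3.1. The thermal deficiency theorem

The classical planar model of an exothermic tank [25] is
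$$\dot w=1-w-{\rm Da}\,we^s,\qquad \dot s=B\,{\rm Da}\,we^s-2s,\tag{3.1}$$
where $w$ is the unreacted fraction and $s$ is a scaled temperature. The following fact is known from [25]. Explicit parameters are verified in Appendix C.1.

**Proposition 3.1.** *For some $B,{\rm Da}>0$, the system (3.1) has two exponentially stable equilibria. For some other values it has an exponentially stable periodic orbit.*

The key step is that every network with $\theta\ge1$ contains (3.1) as a limit, whatever its size and molecularity.

**Proposition 3.2.** *Let $\theta\ge1$ and $B,{\rm Da}>0$, and fix finitely many exponentially stable equilibria and periodic orbits of (3.1). For every small $\eta>0$ there are Arrhenius parameters and a class in which (2.2) has corresponding, distinct, exponentially stable equilibria and periodic orbits. On them $T/T_e=1+O(\eta^2)$, and the ratio of the forward and backward rates of every chemical or exchange reaction is $1+O(\eta)$.*

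*Proof.* See Appendix C.1. ∎

**Theorem 3.3 (thermal deficiency theorem).** *For an open network, the following statements are equivalent.*

1. *$\theta=0$.*
2. *For all admissible parameters there is a detailed balanced equilibrium.*
3. *For all admissible parameters, each class contains exactly one equilibrium, and it is locally asymptotically stable.*
4. *For all admissible parameters there is no nonconstant periodic orbit.*

*If $\theta\ge1$, then some Arrhenius parameters give two exponentially stable equilibria in one class, and others give an exponentially stable periodic orbit.*

*Proof.* Consider the restriction map $\ker\Gamma^\top\to\mathbb R^I$. The orthogonal complement of its image is $\operatorname{Im}\Gamma\cap\mathbb R^I$, so it is onto when $\theta=0$. In that case choose $w\in\ker\Gamma^\top$ with
$$w_i=\ln\frac{f_i}{q_iZ_i(T_e)}\qquad(i\in I).$$
At $T=T_e$ and $N_i=Z_i(T_e)e^{w_i}$, all $J_j$ and $J_i^{\rm ex}$ vanish. Hence 1 implies 2. Statement 2 implies 3 and 4 by Theorem B.1.

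The last assertion follows from Propositions 3.1 and 3.2. It shows that each of 3 and 4 implies 1. ∎

### 3.2. A dissipation threshold for deficiency zero networks

Define
$$\sigma=\sum_{j=1}^rJ_j\ln\frac{v_j^+}{v_j^-},\qquad \Phi=\sum_{i\in I}|J_i^{\rm ex}|,\qquad K=h+\sum_{i\in I}q_iN_ic_i(T).$$
These are the chemical entropy production, the net throughput and the cooling capacity. The effective energy of the $j$th activated state is $\mathcal E_j=T^2(\ln\kappa_j)'$. Energies matter only up to conserved quantities, so we measure their spread by
$$\Delta(T)=\min_{w\in\ker\Gamma^\top}\ \max_{1\le j\le r,\ i\in I}\big\{|\mathcal E_j(T)-w^\top y_j|,\ |u_i(T)-w_i|\big\}.$$
A state is *complex balanced* if the incoming and outgoing rates agree at every complex, including $\emptyset$.

**Theorem 3.4.** *A complex balanced equilibrium of (2.2) is exponentially stable if*
$$\Delta(T)^2\,(\sigma+4\Phi)<4KT^2.\tag{3.2}$$
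*Suppose that the classical deficiency is zero. Then every equilibrium is complex balanced. If (3.2) holds at all equilibria of a class whose temperature lies in a given interval, there is at most one such equilibrium.*

*Proof.* See Appendix C.2. ∎

At detailed balance $\sigma=\Phi=0$, so the theorem contains the local stability result of [6]. For first-order reactors, (3.2) can be checked without finding the equilibria. Let $\mathcal D(T)$ be the relative entropy of the feed composition $f/q$ with respect to the equilibrium composition $Z(T)/\sum_iZ_i(T)$, and put $c_*=c+h/q$.

**Corollary 3.5.** *Let all $u_i^0$ and $u_j^\ddagger$ of a first-order reactor lie in an interval of length $\Lambda<c_*T_e$. If*
$$\Lambda^2\big(\mathcal D(T)+8\big)<16c_*T^2\qquad\text{whenever }|T-T_e|\le\Lambda/c_*,$$
*then the reactor has exactly one equilibrium, and it is exponentially stable.*

*Proof.* Let $N(T)$ be the equilibrium of (2.4) at fixed $T$. Its entries sum to $1$, and at $(T,N(T))$,
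$$\dot U=(u^0)^\top(f-qN(T))+qc_*(T_e-T).$$
The first term has modulus at most $q\Lambda$. So an equilibrium exists, and every equilibrium satisfies $|T-T_e|\le\Lambda/c_*$.

At an equilibrium, $K=qc_*$ and $\Phi\le2q$. A constant vector $w$ gives $\Delta\le\Lambda/2$. With $\bar Z=Z/\sum_iZ_i$,
$$\sigma=(f-qN)^\top\ln(N/\bar Z)=q\big[\mathcal D(T)-{\rm KL}(f/q\,\|\,N)-{\rm KL}(N\,\|\,\bar Z)\big]\le q\mathcal D(T).$$
Hence (3.2) holds at every equilibrium. ∎

## 4. Universality of first-order reactors

Throughout this section we fix $T_e,q,c,h>0$, two positive numbers $E_1\ne E_2$, and a number $H\ne0$ with $E_1+H>0$. A first-order reactor with these $T_e,q,c,h$ is *of type $(E_1,E_2,H)$* if:

- one reaction releases the heat $H$ and has forward and backward activation energies $E_1$ and $E_1+H$;
- every other reaction has no heat effect and has activation energy $E_1$ or $E_2$.

The endothermic case $H<0$ is allowed. Only the graph, the pre-exponential factors and the feed composition remain to be chosen.

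### 4.1. Realization and the proof scheme

Let $F$ be a smooth vector field on a compact manifold $M$ of positive dimension and without boundary. Fix an integer $k\ge1$ and $\varepsilon>0$. There is $\mu>0$ such that the flow $\tilde\phi_t$ of every $\tilde F$ with $\|\tilde F-F\|_{C^k}<\varepsilon$ satisfies $\|D\tilde\phi_t\|\le e^{\mu|t|}$. Fix $\tau>0$ with $(k+1)\tau\mu\le q/2$.

**Definition 4.1.** A smooth vector field $\mathcal X$ on an open subset of a Euclidean space *realizes $F$* if there are a $C^{k+1}$ embedding $\Psi$ of $M$ and a $C^k$ vector field $\tilde F$ on $M$ such that
$$\mathcal X\circ\Psi=\tau\,D\Psi\,\tilde F,\qquad\|\tilde F-F\|_{C^k}<\varepsilon,\qquad\chi_\perp(\Psi(M))<-q/2.$$
Here $\chi_\perp$ is the normal exponent of Appendix B.2.

By the choice of $\tau$, the manifold $\Psi(M)$ is $(k+1)$-attracting in the sense of that appendix. Realization therefore survives the regular and singular perturbations of Theorem B.3.

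The proof has four steps. We first encode $F$ in a scalar differential equation of high order. We then rewrite this equation as a scalar signal fed back through linear filters and a polynomial with nonnegative coefficients. Next, we let the temperature be the signal and assign one species to each monomial. This requires reactions whose branching probabilities are prescribed, steep functions of $T$. Finally, we produce these probabilities from the two given activation energies, by letting each molecule run through many fast competing reactions.

### 4.2. Universality

The three propositions and the theorem below are proved in Appendix C.3.

**Proposition 4.2.** *For $d=2\dim M+1$ there is a smooth $G:\mathbb R^d\to\mathbb R$ such that the equation $y^{(d)}=G(y,\dots,y^{(d-1)})$ realizes $F$.*

Put $\omega=q+h/c$.

**Proposition 4.3.** *The field $F$ is realized, on a manifold contained in $\{0<s<1\}$, by a system*
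$$\dot z_i=\lambda_i\big(\psi_i(s)-z_i\big)\quad(1\le i\le2d-2),\qquad \dot s=-\omega s+\sum_{|\alpha|\le n_0}w_\alpha(s)z^\alpha.\tag{4.1}$$
*Here $n_0\ge1$, $\lambda_i>q$, and the polynomials $\psi_i,w_\alpha$ are nonnegative on $[0,1]$.*

Write $R_l(T)=e^{E_l/T_e-E_l/T}$ for $l=1,2$. Introduce species $X_\alpha$ for $|\alpha|\le n_0$, a product $P$ and a waste species $W$. Only $X_0$ is fed. The species $X_\alpha$ reacts with rate coefficient $\nu_\alpha R_1(T)$, where $\nu_\alpha>0$. The outcome is distributed according to a probability vector $p_\alpha(T)$ supported on $P$, $W$ and those $X_{\alpha+e_i}$ that exist. Forming $P$ releases the heat $H$. If $\Sigma$ denotes the total amount, this *branching reactor* obeys
$$\begin{aligned}\dot N&=q(e_{X_0}-N)+R_1(T)\sum_\alpha\nu_\alpha N_\alpha\big(p_\alpha(T)-e_{X_\alpha}\big),\\ c\,\Sigma\,\dot T&=HR_1(T)\sum_\alpha\nu_\alpha N_\alpha\,p_{\alpha,P}(T)+(h+cq)(T_e-T).\end{aligned}\tag{4.2}$$

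**Proposition 4.4.** *A branching reactor realizes $F$, with probability vectors $p_\alpha$ that are smooth on an open interval of positive temperatures contained in $(T_e-\varepsilon,T_e+\varepsilon)$.*

**Theorem 4.5 (universality).** *For all $M,F,k,\varepsilon$ as above, some first-order reactor of type $(E_1,E_2,H)$ realizes $F$. Thus the reactor has a normally hyperbolic, attracting invariant manifold diffeomorphic to $M$, on which its flow is $C^{k+1}$-conjugate to that of $\tau\tilde F$, where $\|\tilde F-F\|_{C^k}<\varepsilon$. On this manifold all amounts are positive and $|T-T_e|<\varepsilon$.*

**Corollary 4.6.** *First-order reactors of any given type can have any finite number of coexisting stable equilibria and stable periodic orbits. They can also have a geometric Lorenz attractor, or an attractor orbit equivalent to any given hyperbolic attractor of a flow on a compact manifold. Each behavior persists under small changes of the Arrhenius parameters.*

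*Proof.* Each behavior holds on a nonempty $C^k$-open set of vector fields on some compact manifold, for a suitable $k$ [12, 13]. Apply Theorem 4.5 to a field in this set, with small $\varepsilon$. An attractor within an attracting invariant manifold is an attractor of the whole system. Persistence follows from Theorem B.3. ∎

### 4.3. Some further remarks

Neither factor on the left of (3.2) controls stability by itself. Proposition 3.2 gives bistability with $\sigma+4\Phi$ arbitrarily small compared with $K$. Theorem 4.5 gives arbitrary dynamics with $\Delta/T$ arbitrarily small.

Theorem 3.3 quantifies over thermodynamic as well as kinetic parameters, and its examples use large activation energies. Theorem 4.5 keeps the energies fixed, but uses large networks and widely separated rate constants. When the energies are small, Corollary 3.5 shows that even bistability requires a feed far from chemical equilibrium. The attraction in Theorems 3.4 and 4.5 is local, and we give no bound on the number of species.

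## 5. Conclusion

For reversible, mass-conserving, non-isothermal networks we have shown that:

1. the capacities for multiple equilibria and for oscillation coincide, and both are equivalent to $\theta\ge1$;
2. classical deficiency zero gives uniqueness and stability under the size-independent condition (3.2);
3. without a bound on dissipation, first-order reactors are dynamically universal, however weak their thermal effects.

Three questions remain open. One is whether a condition like (3.2) implies global convergence. Another is how many species a first-order reactor needs to realize a given attractor. The third is the analogue of Theorem 3.3 when the thermodynamic data are fixed and only the kinetic constants vary.

## Appendix A. Notations and terminologies

- $e_i$ is a standard basis vector, and $\mathbb R^I$ is the span of the $e_i$ with $i\in I$.
- $x^\alpha=\prod_ix_i^{\alpha_i}$ and $|\alpha|=\sum_i\alpha_i$. Quotients and logarithms of vectors are taken componentwise.
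- ${\rm KL}(p\,\|\,p')=\sum_ip_i\ln(p_i/p_i')$, which is nonnegative for probability vectors.
- $\succeq$ is the order of symmetric matrices. A matrix is *Hurwitz* if all its eigenvalues have negative real parts.
- An equilibrium is *detailed balanced* if $T=T_e$ and all $J_j$ and $J_i^{\rm ex}$ vanish.

## Appendix B. Related basic knowledge

### B.1. Reaction networks

**Theorem B.1** ([6, §§3.3 and 4.2]). *Suppose that (2.2), with admissible parameters, has a detailed balanced equilibrium. Then each class contains exactly one equilibrium, and it is locally asymptotically stable. Moreover, there is a smooth function whose derivative along (2.2) is negative at every positive state that is not an equilibrium.*

**Theorem B.2** ([7, 15]). *An isothermal, weakly reversible mass-action system of deficiency zero has exactly one equilibrium in each positive compatibility class, and this equilibrium is complex balanced.*

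### B.2. Attracting invariant manifolds

Let $\mathcal M$ be a compact invariant manifold, without boundary, of a smooth vector field $\mathcal X$ with flow $\phi_t$. Write $D\phi_t^\perp$ for the map induced by $D\phi_t$ on the quotient of the ambient space by $T\mathcal M$. Define
$$\chi_\parallel=\limsup_{|t|\to\infty}\frac1{|t|}\ln\sup_{\mathcal M}\|D\phi_t|_{T\mathcal M}\|,\qquad\chi_\perp=\lim_{t\to+\infty}\frac1t\ln\sup_{\mathcal M}\|D\phi_t^\perp\|,$$
with $\chi_\parallel=0$ for a point. We call $\mathcal M$ *$l$-attracting* if it is $C^l$ and $\chi_\perp+l\chi_\parallel<0$. It is then normally hyperbolic and attracts a neighborhood exponentially. Exponentially stable equilibria and periodic orbits are $l$-attracting for all $l$.

By variation of constants, the growth exponent of a block triangular linear system with bounded coefficients is the largest exponent of its diagonal blocks. In particular, if $\mathcal M$ lies in a locally invariant submanifold $\mathcal N$, then $\chi_\perp$ is the larger of the normal exponent within $\mathcal N$ and the exponent transverse to $\mathcal N$.

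**Theorem B.3** ([8, 9], [14, Theorem 4.1]). *Let $\Psi$ be a $C^l$ embedding, $l\ge2$, whose image is $l$-attracting for $\mathcal X$.*

1. *Every smooth $\mathcal X'$ sufficiently $C^l$-close to $\mathcal X$ near this image has an invariant manifold with an embedding $\Psi'$, and $\Psi'\to\Psi$ in $C^l$ as $\mathcal X'\to\mathcal X$.*
2. *Consider $\dot x=g_1(x,y,\eta)$, $\eta\dot y=g_2(x,y,\eta)$, where $g_1,g_2$ are smooth up to $\eta=0$. Suppose that $g_2(x,y,0)=\mathcal B(x)(y-y_0(x))$ with $\mathcal B(x)$ Hurwitz, and that $\mathcal X(x)=g_1(x,y_0(x),0)$. For small $\eta>0$ this system has an invariant manifold whose embedding tends to $(\Psi,y_0\circ\Psi)$ in $C^l$ as $\eta\to0$.*

*In both cases the induced vector fields converge in $C^{l-1}$, and the upper limit of the normal exponents is at most the original $\chi_\perp$.*

Part 2 is part 1 applied within Fenichel's slow manifold, whose transverse exponent is at most $-{\rm const}/\eta$.

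### B.3. Hopf bifurcation and Bernstein polynomials

Consider $\dot X=-Y+g$, $\dot Y=X-g$, where $g$ vanishes to second order at the origin. Formula (3.4.11) of [12] for the Hopf coefficient $a$ reduces to
$$16a=g_{XXX}+g_{XYY}-g_{XXY}-g_{YYY}+g_{XX}^2-g_{YY}^2.\tag{B.1}$$
If $a<0$ and a parameter moves the eigenvalues transversally into the right half-plane, an exponentially stable periodic orbit appears.

The Bernstein polynomial of $g$ on $[0,1]$ is $\sum_{j=0}^mg(j/m)\binom mjx^j(1-x)^{m-j}$. On a cube one applies this formula in each variable. For smooth $g$, these polynomials converge to $g$ in every $C^l$ norm as $m\to\infty$ [27].

## Appendix C. Proofs of the main results

### C.1. The proofs for Theorem 3.3

*Proof of Proposition 3.1.* The equilibria of (3.1) are $w=1-x$, $s=Bx/2$, where $0<x<1$ and $x/(1-x)={\rm Da}\,e^{Bx/2}$. The Jacobian there has
$${\rm trace}=Bx-2-\frac1{1-x},\qquad\det=\frac{2-Bx(1-x)}{1-x}.$$

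Take $B=16$ and ${\rm Da}=e^{-4}$. The equation $x/(1-x)=e^{8x-4}$ has a root $x_0\in(0,1/32)$, because $1/31>e^{-15/4}$. By symmetry, $1-x_0$ is also a root. At both roots $Bx(1-x)<1/2$, so the determinant is positive. The traces are less than $1/2-3$ and $14-32$, respectively. Both equilibria are exponentially stable.

Next take ${\rm Da}=2e^{-B/3}$, so that $x=2/3$ is a root. The trace $2B/3-5$ crosses zero at $B=15/2$, where the determinant is $1$. At this value put $X=s-5/2$ and $Y=5-15w-3X$. Then $\dot X=-Y+g$ and $\dot Y=X-g$, where
$$g=(5-3X-Y)e^X-5-2X+Y=-\tfrac12X^2-XY-\tfrac23X^3-\tfrac12X^2Y+\cdots.$$
By (B.1), $16a=-4+1+1<0$. So there is an exponentially stable periodic orbit for $B$ slightly larger than $15/2$. ∎

*Proof of Proposition 3.2.* Let $O$ be the complement of $I$, and split $\Gamma$ into row blocks $\Gamma_I$ and $\Gamma_O$. Let $\Pi$ be the orthogonal projection onto $\ker\Gamma_O$, and put $L=\Gamma_I\Pi\Gamma_I^\top$. This matrix is positive semidefinite, with image $\Gamma_I(\ker\Gamma_O)=\operatorname{Im}\Gamma\cap\mathbb R^I$. Since $\theta\ge1$, it has a unit eigenvector $p\in\mathbb R^I$ with eigenvalue $\ell>0$.

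*Choice of parameters.* Put $C=\sum_{i\in I}\mathfrak m_i$ and $k_0={\rm Da}/\ell$. Let $N_i^o=1$ for $i\in I$ and $N_i^o=\eta$ for $i\in O$. Choose
$$T_e=1,\quad h=C,\quad q_i=1,\quad f_i=1+\eta p_i,$$
$$c=\mathfrak m,\quad u^0=\mathfrak m+\eta BCp,\quad u_j^\ddagger=y_j^\top u^0+\eta^{-2}.$$
Choose the $a_i$ so that $Z(1)=N^o$, and the $b_j$ so that $\kappa_j(1)=k_0$. For small $\eta$ these are Arrhenius parameters.

*Scaling.* We have $\mathcal S=\mathbb R^I\oplus\operatorname{Im}\Gamma_O$. So the class of $N^o$ has coordinates $s$ and $\xi=(\xi_I,\xi_O)\in\mathbb R^I\oplus\operatorname{Im}\Gamma_O$, defined by
$$T=1+\eta^2s,\qquad N_i=N_i^o(1+\eta\xi_i).$$
By (2.1),
$$J_j=k_0e^{s/T}\Big[(1+\eta\xi)^{y_j}-(1+\eta\xi)^{y_j'}\exp\!\big(-\eta^3BC\,p^\top(y_j'-y_j)\,s/T\big)\Big].$$
Thus $\hat J=J/\eta$ is smooth up to $\eta=0$, where it equals $-k_0e^s\Gamma^\top\xi$. Equations (2.2) and (2.3) become
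$$\dot\xi_I=p-\xi_I+\Gamma_I\hat J,\qquad\eta\dot\xi_O=\Gamma_O\hat J,$$
$$(\mathfrak m^\top N)\dot s=-BCp^\top\Gamma_I\hat J-\Big(C+\sum_{i\in I}\mathfrak m_if_i\Big)s.$$
At $\eta=0$, both $\mathfrak m^\top N$ and $\sum_{i\in I}\mathfrak m_if_i$ equal $C$.

*Reduction.* At $\eta=0$ the fast equation is affine in $\xi_O$. Its matrix $-k_0e^s\Gamma_O\Gamma_O^\top$ is negative definite on $\operatorname{Im}\Gamma_O$. It is at rest when $\Gamma^\top\xi\in\ker\Gamma_O$, that is, when $\Gamma^\top\xi=\Pi\Gamma_I^\top\xi_I$. The reduced system is therefore
$$\dot\xi_I=p-\xi_I-k_0e^sL\xi_I,\qquad\dot s=Bk_0e^sp^\top L\xi_I-2s.$$
Write $\xi_I=wp+\xi^\perp$ with $\xi^\perp\perp p$. Then $(w,s)$ satisfies (3.1), and $\dot\xi^\perp=-\xi^\perp-k_0e^sL\xi^\perp$. So the plane $\xi^\perp=0$ is invariant, with transverse exponent at most $-1$.

The given equilibria and periodic orbits are therefore exponentially stable for the reduced system. They persist for small $\eta$ by Theorem B.3(2), or by Theorem B.3(1) if there is no fast variable. They stay bounded in $(s,\xi)$, which gives positivity and the stated estimates. ∎

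### C.2. The proof of Theorem 3.4

*Stability.* Let $(\tilde T,\tilde N)$, with $\tilde N\in\mathcal S$, solve the linearization at the equilibrium $(T,N)$. Put
$$\beta=\tilde T/T^2,\qquad\xi=\tilde N/N,\qquad C=\sum_iN_ic_i(T),$$
so that $\tilde U=C\tilde T+u^\top\tilde N$. The positive definite form $V=\frac12\big(CT^2\beta^2+\sum_iN_i\xi_i^2\big)$ satisfies
$$\dot V=\beta\dot{\tilde U}+(\xi-\beta u)^\top\dot{\tilde N}.\tag{C.1}$$

Let $w$ attain the minimum in $\Delta(T)$. Put $\bar u=u-w$, $\bar{\mathcal E}_j=\mathcal E_j-w^\top y_j$ and $\zeta=\xi-\beta\bar u$. Since $w^\top y_j=w^\top y_j'$, linearizing (2.1) gives
$$\tilde J_j=J_j\bar{\mathcal E}_j\beta+v_j^+\,y_j^\top\zeta-v_j^-\,y_j'^\top\zeta.$$
Inserting the linearization of (2.2) into (C.1), with $d_j=(y_j'-y_j)^\top\zeta$, yields
$$\dot V=\sum_j\tilde J_jd_j-\sum_{i\in I}q_iN_i\xi_i^2-KT^2\beta^2.$$
With $\mathsf A_j=v_j^++v_j^-$, we have the identity
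$$2\tilde J_jd_j=-\mathsf A_jd_j^2+2J_j\bar{\mathcal E}_j\beta d_j+J_j\big[(y_j'^\top\zeta)^2-(y_j^\top\zeta)^2\big].$$
Complex balance, tested against the function $y\mapsto(y^\top\zeta)^2$, gives
$$\sum_jJ_j\big[(y_j'^\top\zeta)^2-(y_j^\top\zeta)^2\big]=-\sum_{i\in I}J_i^{\rm ex}(\xi_i-\beta\bar u_i)^2.$$
Put $\mathsf A_i^{\rm ex}=f_i+q_iN_i$. Combining the last three displays and completing squares, we obtain
$$2\dot V=-\sum_j\mathsf A_j\Big(d_j-\frac{J_j\bar{\mathcal E}_j\beta}{\mathsf A_j}\Big)^2-\sum_{i\in I}\mathsf A_i^{\rm ex}\Big(\xi_i-\frac{J_i^{\rm ex}\bar u_i\beta}{\mathsf A_i^{\rm ex}}\Big)^2-\Xi\beta^2,\tag{C.2}$$
where
$$\Xi=2KT^2-\sum_j\bar{\mathcal E}_j^2\frac{J_j^2}{\mathsf A_j}-\sum_{i\in I}\bar u_i^2\Big(\frac{(J_i^{\rm ex})^2}{\mathsf A_i^{\rm ex}}-J_i^{\rm ex}\Big).$$

The logarithmic mean is at most the arithmetic mean, so $J_j^2/\mathsf A_j\le\frac12J_j\ln(v_j^+/v_j^-)$. Also $|J_i^{\rm ex}|\le\mathsf A_i^{\rm ex}$. Hence
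$$\Xi\ge2KT^2-\Delta^2(\sigma/2+2\Phi)>0$$
by (3.2). If $\dot V=0$, then (C.2) gives $\beta=0$, $\Gamma^\top\xi=0$ and $\xi_i=0$ for $i\in I$. So $\xi\perp\mathcal S$, and $\sum_iN_i\xi_i^2=\xi^\top\tilde N=0$. Thus $\dot V$ is negative definite, and the Jacobian on the class is Hurwitz.

*Uniqueness.* Fix a class of a deficiency zero network. For each $T$, Theorem B.2 gives a unique $N(T)$ in the class with $\dot N=0$, and this state is complex balanced. The computation above with $\beta=0$ uses only complex balance. It shows that the isothermal Jacobian is invertible on $\mathcal S$. So $N(T)$ is smooth.

The equilibria correspond to the zeros of $\Theta(T)$, the value of $\dot U$ at $(T,N(T))$. At a zero satisfying (3.2), evaluate (C.1) on the vector $(\tilde T,\tilde N)=(1,N'(T))$. There $\dot{\tilde N}=0$ and $\dot{\tilde U}=\Theta'(T)$, so $\Theta'(T)/T^2=\dot V<0$. A smooth function with negative derivative at each of its zeros in an interval has at most one zero there. ∎

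### C.3. The proofs for Theorem 4.5

*Proof of Proposition 4.2.* Choose a smooth $F_1$ with $\|F_1-F\|_{C^k}<\varepsilon$ that has finitely many zeros, each with distinct eigenvalues. Let $\phi_t$ be the flow of $\tau F_1$, and let $\mathcal L$ denote differentiation along it.

*Embedding.* For a function $\varphi$ on $M$, put
$$\Psi_\varphi=(\varphi,\mathcal L\varphi,\dots,\mathcal L^{d-1}\varphi).$$
Embed $M$ in a Euclidean space, and let $\varphi$ range over the space $\mathcal P$ of polynomials of degree at most $2d+1$. These have arbitrary $d$-jets at any two distinct points.

Suppose $F_1(x)\ne0$, and use coordinates near $x$ in which $\mathcal L=\partial_1$. For $x'\ne x$, the linear map $\varphi\mapsto\Psi_\varphi(x)-\Psi_\varphi(x')$ is onto $\mathbb R^d$. For a unit tangent vector $v$ at $x$, the map $\varphi\mapsto D\Psi_\varphi(x)v$ is also onto. Indeed, its components $\partial_v\partial_1^j\varphi(x)$ are given by nonzero homogeneous operators of different orders.

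The pairs $(x,x')$ and $(x,v)$ form manifolds of dimension less than $d$. In each case the zero set, with $\varphi$ included as a variable, is thus a manifold of dimension less than $\dim\mathcal P$. Its projection to $\mathcal P$ has measure zero. So for almost every $\varphi$, neither expression vanishes when $F_1(x)\ne0$.

Almost every $\varphi$ also separates the zeros of $F_1$, and at each zero $x$ its differential annihilates no eigenvector of $DF_1(x)$. The rows of $D\Psi_\varphi(x)$ are then $d\varphi(x)(\tau DF_1(x))^j$, and they have full rank by the Vandermonde determinant. Hence some $\Psi=\Psi_\varphi$ is an embedding. Put $\mathcal M=\Psi(M)$.

Write the scalar equation as $\dot\xi=S\xi+bG(\xi)$, where $S$ is the shift matrix and $b=e_d$. Choose a smooth $G_1$ with $G_1\circ\Psi=\mathcal L^d\varphi$. Whenever $G=G_1$ on $\mathcal M$, the manifold $\mathcal M$ is invariant and carries the flow $\phi_t$. It remains to make it attracting.

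*A Gramian.* Let $A(x)=S+b\,DG_1(\Psi(x))$, and let $\Omega(t,x)$ solve $\dot\Omega=A(\phi_tx)\Omega$ with $\Omega(0,x)$ the identity. Define
$$\mathcal W(x)=\int_0^1\gamma(t)\,\Omega(t,x)^{-1}bb^\top\Omega(t,x)^{-\top}\,dt,\qquad\gamma(t)=(1-t)e^{-2qt}.$$
This smooth matrix function is positive definite. To see this, suppose the row $p(t)=p(0)\Omega(t,x)^{-1}$ satisfies $p(t)b=0$ on $[0,1]$. Then $\dot p=-pA=-pS$. Differentiating gives $p(0)S^jb=0$ for all $j$, so $p(0)=0$.

The cocycle identity gives
$$\mathcal W(\phi_tx)=\Omega(t,x)\Big[\int_t^{t+1}\gamma(t'-t)\,\Omega(t',x)^{-1}bb^\top\Omega(t',x)^{-\top}dt'\Big]\Omega(t,x)^\top.$$
Since $\gamma(0)=1$, $\gamma(1)=0$ and $-\gamma'\ge2q\gamma$, differentiation yields
$$\dot{\mathcal W}\succeq A\mathcal W+\mathcal WA^\top-bb^\top+2q\mathcal W.$$
Therefore $\mathcal Q=\mathcal W^{-1}$ satisfies
$$\dot{\mathcal Q}+\mathcal QA+A^\top\mathcal Q\preceq\mathcal Qbb^\top\mathcal Q-2q\mathcal Q.\tag{C.3}$$

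*Feedback.* Let $\Pi(x)$ be the $\mathcal Q(x)$-orthogonal projection with kernel $T_{\Psi(x)}\mathcal M$. Near $\mathcal M$, define
$$G_2(\xi)=-b^\top\mathcal Q(x)\Pi(x)\,(\xi-\Psi(x)),$$
where $\Psi(x)$ is the point of $\mathcal M$ nearest to $\xi$. Extend $G_2$ smoothly by a cutoff. On $\mathcal M$ we have $G_2=0$ and $DG_2=-b^\top\mathcal Q\Pi$. With $G=G_1+G_2$, the variational equation along $\mathcal M$ is
$$\dot v=Av-bb^\top\mathcal Q\Pi v.$$

The function $V=(\Pi v)^\top\mathcal Q\,\Pi v$ is a squared norm on the normal quotient. Fix a time $t_0$. Subtracting a tangent solution from $v$ does not change $V$, so we may assume $\Pi v=v$ at $t_0$. Then $V\le v^\top\mathcal Qv$ for all $t$, with equality at $t_0$. The two derivatives therefore agree at $t_0$, and (C.3) gives
$$\dot V(t_0)\le-2qV(t_0)-(b^\top\mathcal Qv)^2.$$
Hence $\chi_\perp\le-q$. ∎

*Proof of Proposition 4.3.* Choose distinct $\lambda_1,\dots,\lambda_{d-1}>q$, and put
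$$Q(x)=\prod_{i=1}^{d-1}(1+x/\lambda_i),\qquad Q_i(x)=\frac{Q(x)}{1+x/\lambda_i}.$$
These $d$ polynomials form a basis of the polynomials of degree less than $d$. So, for $\varrho>0$,
$$s=\tfrac12+\varrho\,Q(d/dt)y,\qquad z_i=\tfrac12+\varrho\,Q_i(d/dt)y$$
are affine coordinates for the equation of Proposition 4.2. In them it reads $\dot z_i=\lambda_i(s-z_i)$, $\dot s=G_3(s,z)$.

On the realizing manifold, $s$ and the $z_i$ equal $\frac12+O(\varrho)$, and $G_3=O(\varrho)$. Fix $\varrho$ so small that the manifold lies in $(0,1)^d$ and $G_3+\omega s>0$ on it.

Take a smooth positive function on $[0,1]^d$ that equals $G_3+\omega s$ near the manifold. By Theorem B.3(1), we may replace it by its Bernstein polynomial of large degree $m$ and still realize $F$. This polynomial is a sum of products $\prod_iz_i^{j_i}(1-z_i)^{m-j_i}$, whose coefficients are polynomials in $s$ that are nonnegative on $[0,1]$.

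Finally, add variables $\bar z_i$ with $\dot{\bar z}_i=\lambda_i(1-s-\bar z_i)$, and replace each factor $1-z_i$ by $\bar z_i$. The quantity $z_i+\bar z_i-1$ decays at the exact rate $\lambda_i>q$. Where all these quantities vanish, we recover the previous system. So the enlarged system realizes $F$, and it has the form (4.1). ∎

*Proof of Proposition 4.4.* Put $\nu_0=q$, and $\nu_\alpha=\alpha^\top\lambda-q>0$ for $\alpha\ne0$. Write $T=T_e+\delta Hs$ with $0<s<1$ and $\delta>0$. Define the probabilities by
$$\nu_\alpha\,p_{\alpha,X_{\alpha+e_i}}=\rho(\alpha_i+1)\lambda_i\psi_i(s)\quad(|\alpha|<n_0),\qquad\nu_\alpha\,p_{\alpha,P}=2c\delta\rho^{-|\alpha|}w_\alpha(s),$$
and give the remaining probability to $W$. Fix $\rho>0$ so small that, for every $\alpha$, the probabilities of the first kind sum to at most $1/2$. Then each $p_\alpha$ is a probability vector for small $\delta$.

Use $\Sigma$ as a coordinate in place of $N_W$, and put $\mathcal R=2R_1\sum_\alpha\rho^{-|\alpha|}w_\alpha(s)N_\alpha$. The system (4.2) becomes
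$$\begin{aligned}&\dot N_0=q-q(1+R_1)N_0,\\&\dot N_\alpha=-(q+\nu_\alpha R_1)N_\alpha+\rho R_1\sum_i\alpha_i\lambda_i\psi_i(s)N_{\alpha-e_i}\qquad(\alpha\ne0),\\&\dot N_P=-qN_P+c\delta\mathcal R,\qquad\dot\Sigma=q(1-\Sigma),\qquad\Sigma\dot s=\mathcal R-\omega s.\end{aligned}$$
We regard it as a system on $\{\Sigma>0,\ 0<s<1\}$, with no sign restriction on the individual amounts. It is smooth up to $\delta=0$, where $R_1=1$.

At $\delta=0$, introduce $z_i=2N_{e_i}/\rho$ and the errors $r_\alpha=N_\alpha-\frac12\rho^{|\alpha|}z^\alpha$. These vanish identically for $|\alpha|=1$. Direct differentiation gives
$$\dot r_0=-2qr_0,\qquad\dot z_i=\lambda_i(\psi_i-z_i)+2\lambda_i\psi_ir_0,$$
and, for $|\alpha|\ge2$,
$$\dot r_\alpha=-(\alpha^\top\lambda)r_\alpha+\sum_i\alpha_i\lambda_i\psi_i\big(\rho\,r_{\alpha-e_i}-\rho^{|\alpha|}z^{\alpha-e_i}r_0\big).$$
So the submanifold on which all $r_\alpha=0$, $N_P=0$ and $\Sigma=1$ is invariant, and it carries exactly the system (4.1). Its transverse variational equation is triangular when ordered by $|\alpha|$, with constant diagonal entries at most $-q$.

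Hence the system at $\delta=0$ realizes $F$. By Theorem B.3(1), so does the system for small $\delta>0$. We fix such a $\delta$ with $\delta|H|<\min(\varepsilon,T_e)$. ∎

*Proof of Theorem 4.5.* We start from the branching reactor of Proposition 4.4.

*Step 1: polynomial branching.* Since $E_1\ne E_2$, the function
$$\pi(T)=\frac{R_1(T)}{R_1(T)+R_2(T)}$$
has nonvanishing derivative. Hence there are smooth maps $\hat p_\alpha$ from $[0,1]$ to the probability vectors on the allowed outcomes such that $p_\alpha(T)=\hat p_\alpha(\pi(T))$ near the realizing manifold. To obtain them, express $p_\alpha$ in terms of $\pi$ and interpolate to a constant vector with a cutoff.

The vector field (4.2) is affine in the $p_\alpha$. By Theorem B.3(1), we can fix $m$ so large that (4.2) still realizes $F$ when $p_\alpha$ is replaced by
$$p_\alpha^{(m)}(T)=\sum_{j=0}^m\binom mj\pi(T)^j(1-\pi(T))^{m-j}\,\hat p_\alpha(j/m).\tag{C.4}$$

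*Step 2: forward reactions.* Add a species $Y_*$ and species $Y_{\alpha,l,j}$ for $0\le j\le l\le m$. The species $Y_{\alpha,l,j}$ records $j$ successes in $l$ trials. For small $\eta>0$, take the following reactions and omit those with coefficient zero.

| Reaction | Forward rate coefficient |
|---|---|
| $X_\alpha\to Y_{\alpha,0,0}$ | $\nu_\alpha R_1$ |
| $Y_{\alpha,l,j}\to Y_{\alpha,l+1,j+1}$ for $l<m$ | $R_1/\eta$ |
| $Y_{\alpha,l,j}\to Y_{\alpha,l+1,j}$ for $l<m$ | $R_2/\eta$ |
| $Y_{\alpha,m,j}\to X_{\alpha+e_i}$ | $\hat p_{\alpha,X_{\alpha+e_i}}(j/m)\,R_1/\eta$ |
| $Y_{\alpha,m,j}\to W$ | $\hat p_{\alpha,W}(j/m)\,R_1/\eta$ |
| $Y_{\alpha,m,j}\to Y_*$ | $\hat p_{\alpha,P}(j/m)\,R_1/\eta$ |
| $Y_*\to P$ | $R_1/\eta$ |

This directed graph is acyclic. So we can assign to each species $X$ an integer height $\ell(X)$ that increases strictly along every arrow.

*Step 3: thermodynamic data.* Fix $u_*>|H|$. Give $P$ the ground energy $u_*-H$, and give all other species the ground energy $u_*$. Give every species the heat capacity $c$ and the constant $a_X=\eta^{-2\ell(X)}$.

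Put $u^\ddagger=u_*+E_1$ for the reactions containing $R_1$, and $u^\ddagger=u_*+E_2$ for those containing $R_2$. Choose the $b_j$ to give the coefficients in the table. Feed every species other than $X_0$ at rate $\eta$, and feed $X_0$ at rate $q-(n-1)\eta$, where $n$ is the number of species.

With the backward rates given by (2.1), this is a first-order reactor of type $(E_1,E_2,H)$. For an arrow $X\to X'$, the ratio of the backward to the forward coefficient is
$$\frac{Z_X}{Z_{X'}}=\eta^{2(\ell(X')-\ell(X))}e^{(u_{X'}^0-u_X^0)/T}.$$
So each backward coefficient is a positive integer power of $\eta$ times a smooth function of $T$.

*Step 4: the limit $\eta\to0$.* Write the vector of amounts of the species $Y$ as $\eta y$. The slow variables are $T$, $N_P$, $N_W$ and the $N_\alpha$. By Step 3, the equations have the form required in Theorem B.3(2), with right-hand sides smooth up to $\eta=0$. At $\eta=0$, the backward reactions, the additional feeds and the outflow of the species $Y$ disappear. So does the contribution of these species to the heat capacity.

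The fast equation is then affine in $y$. Its matrix is triangular, with diagonal entries $-R_1-R_2$ or $-R_1$, and hence Hurwitz. At its rest point, the flux through each $Y_{\alpha,l,j}$ with $l<m$ splits in the proportions $\pi$ and $1-\pi$. The flux through $Y_{\alpha,m,j}$ is therefore
$$\nu_\alpha R_1N_\alpha\binom mj\pi^j(1-\pi)^{m-j}.$$
It follows that the reduced system is exactly (4.2) with the probabilities (C.4). By Step 1 and Theorem B.3(2), the reactor realizes $F$ for small $\eta$. The realizing manifold still has $T>0$ and $|T-T_e|<\varepsilon$.

*Step 5: positivity.* An orbit on this compact manifold is bounded for all $t\in\mathbb R$ and satisfies (2.4). Let $\mathcal T(t,t')$ be the transition matrix of $\dot N=A(T(t))N$. For $t\ge t'$ it is column stochastic with positive diagonal. Variation of constants and boundedness as $t\to-\infty$ give
$$N(t)=\int_{-\infty}^te^{-q(t-t')}\,\mathcal T(t,t')f\,dt'.$$
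Every entry of $f$ is positive, so every entry of $N(t)$ is positive. ∎
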